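# STRONG LOCALIZATION FOR SINAI'S WALK WITHOUT INDEPENDENCE OR STATIONARITY

Claude

*Autonomous unpublished manuscript*

Golosov showed that Sinai's walk stays within a bounded distance of a site determined by the environment and the time. His proof uses the fact that the potential is a sum of i.i.d. variables. We prove that this strong localization requires no independence, stationarity, mixing or invariance principle. For a uniformly elliptic walk that cannot escape in both directions, it is enough that the environment carry some local noise and that the potential have no linear downward slope. This covers recurrent walks in Markov environments, in long-range Gibbs environments at every temperature, and in any stationary environment perturbed by an arbitrarily small i.i.d. noise. We also identify the local time profile and locate the favorite sites.

**1. Introduction.** Let $\omega=(\omega_x,\,x\in\mathbb Z)$ be a random sequence in $(0,1)$, with law $P$. Its terms need not be independent or identically distributed. Given $\omega$, let $(X_n,\,n\ge0)$ be the Markov chain that starts at $0$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Its law is $P_\omega$, and $\mathbb P$ is the joint law of the environment and the walk. We always assume that, for some $\delta>0$,

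$$\delta\le\omega_x\le1-\delta\quad\text{for all }x,\qquad P\text{-a.s.}\tag{1.1}$$

Put $\rho_x:=(1-\omega_x)/\omega_x$, and fix a constant $M\ge1$ with $|\log\rho_x|\le M$. The potential is defined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. The walk is reversible with respect to $\pi(x):=e^{-V(x)}+e^{-V(x-1)}$. We write $\xi(n,x):=\#\{0\le i\le n:X_i=x\}$, and $\mathbb V(n)$ for the set of favorite sites, that is, of maximizers of $\xi(n,\cdot)$.

Say that the walk is *strongly localized* if there are integers $b_n=b_n(\omega)$ such that $(X_n-b_n)$ is tight under $\mathbb P$.

When the $\log\rho_x$ are i.i.d., centered and not constant, Sinai [21] located $X_n$ up to an error $o((\log n)^2)$, and Golosov [13], working on the half-line, proved strong localization. Much of the fine theory of the walk grew out of this fact. It includes the concentration and limit law of the local time [2, 7, 11], the environment seen from the particle [6], and the local limit theorem [8]. Shi and Zindy [20], answering a question of Erdős and Révész, found a limit to the phenomenon: at exceptional times, the favorite sites lie far from the zone where the walk has spent almost all of its time. These works all concern i.i.d. environments, as does the extension to stable potentials in [15].

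Less is known once the i.i.d. assumption is removed. Sinai's theorem extends to potentials that obey an invariance principle ([23], Section 2.5), and there are versions for regular Gibbs environments [4] and for strips [3]. These results locate the walk only on the scale $(\log n)^2$. As far as we know, strong localization has not been proved even for Markov environments. Nor is it a consequence of recurrence: recurrent walks in quasi-periodic environments can be diffusive [1] or highly erratic [9]. We are led to the following question.

PROBLEM 1.1. *What makes a walk strongly localized? Does the phenomenon depend on the large-scale statistics of the potential?*

We show that it hardly depends on them. Our only large-scale assumptions are that, $P$-almost surely,

$$\liminf_{|x|\to\infty}\frac{V(x)}{|x|}\ge0,\tag{1.2}$$

$$\sum_{x\in\mathbb Z}e^{V(x)}=\sum_{x\in\mathbb Z}e^{-V(x)}=\infty.\tag{1.3}$$

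Both hold for every recurrent walk in a stationary environment. Condition (1.3) only removes two trivial situations. If the first series converges, the walk can escape in either direction and is not localized. If the second converges, the walk is positive recurrent.

The remaining assumption is local. For a finite interval $I\subset\mathbb Z$, let $S_I:=\sum_{x\in I}\log\rho_x$. Suppose that each $I$ carries a $\sigma$-field $\mathcal F_I$, that $\omega_x$ is $\mathcal F_I$-measurable for $x\notin I$, and that $\mathcal F_J\subset\mathcal F_I$ when $I\subset J$. Let $P_{I,\theta}$ be the conditional law given $\mathcal F_I$, reweighted by $e^{\theta S_I}$ and normalized. We call the environment *noisy* if the $\sigma$-fields can be chosen so that, almost surely, for all $|I|\ge m_0$ and $|\theta|\le1$,

$$\kappa|I|\le\operatorname{Var}_{I,\theta}(S_I)\le|I|/\kappa,\tag{1.4}$$

$$\sup_{t\in\mathbb R}P_{I,\theta}\{t\le S_I\le t+1\}\le q(|I|).\tag{1.5}$$

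Here $m_0$ and $\kappa\in(0,1]$ are constants, and $q$ is a function tending to $0$. The upper bound in (1.4) is not a mixing condition, since any strongly correlated part of the environment may be placed in $\mathcal F_I$.

Let $b_n$ be the smallest median of $X_n$ under $P_\omega$. Let $\nu_{n,r}$ be the measure $\pi$ restricted to $[b_n-r,b_n+r]$ and normalized. Define $\nu'_{n,r}$ in the same way, keeping only the sites with the parity of $n$.

THEOREM 1.2. *Let the environment be noisy and satisfy* (1.1)–(1.3).

(i) *The sequence $(X_n-b_n)$ is tight under $\mathbb P$. If $q(m)=O(m^{-1/2})$, then*

$$\limsup_{n\to\infty}\mathbb P\{|X_n-b_n|>r\}\le r^{-1/2+o(1)},\qquad r\to\infty.$$

(ii) *We have*

$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb E\sum_{x}\Big(\Big|\frac{\xi(n,x)}n-\nu_{n,r}(x)\Big|+\big|P_\omega\{X_n=x\}-\nu'_{n,r}(x)\big|\Big)=0.$$

(iii) *The sequences $\max_{x\in\mathbb V(n)}|x-b_n|$ and $n/\max_x\xi(n,x)$ are tight under $\mathbb P$. In particular, $\limsup_n\max_x\xi(n,x)/n>0$, $\mathbb P$-a.s.*

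The exponent $1/2$ is that of Golosov's limit law in a Brownian potential [17]. The last assertion of (iii) is due to Révész [18] and Shi [19] in the i.i.d. case. Part (iii) also shows that the discrepancy found in [20] is absent at typical times in all these environments.

COROLLARY 1.3. *Let $\omega$ be stationary and satisfy* (1.1), *and let the walk be almost surely recurrent. Theorem* 1.2 *applies in each of the following cases.*

(a) *$\log\rho_x=u_x+\varepsilon_x$, where $(u_x)$ is any bounded process and $(\varepsilon_x)$ is a nonconstant i.i.d. sequence independent of $(u_x)$.*

(b) *$\omega_x=g(s_x)$, where $g$ is nonconstant and $(s_x)$ is a finite-state Markov chain with positive transition probabilities.*

(c) *$\omega_x=g(s_x)$, where $g$ is nonconstant and $(s_x)$ is a finite-state Gibbs field for a translation-invariant interaction $\Phi$ with $\sum_{A\ni0}|A|\,\|\Phi_A\|_\infty<\infty$.*

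*In cases* (a) *and* (b) *one can take $q(m)=O(m^{-1/2})$.*

In (a), the noise may be as small as we like, and $V$ need not have a scaling limit. Case (c) includes the long-range Ising model at its critical point. The theorem also covers independent environments that are not identically distributed, such as perturbations of Sinai's walk by a vanishing drift (compare [16]), including transient ones.

We cannot use random walks conditioned to stay positive, since the potential has no renewal structure. Instead we resample short blocks of the environment, in the spirit of Wegner's estimate [22] and of the perturbative fluctuation bounds in [5]. The result is itself an analogue of nonstationary Anderson localization [14], although the methods are unrelated. The difficulty is that the trapping valley is selected among many candidates, which biases the noise near its top and its bottom. The proof has three steps.

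*Step* A. We show that this bias is harmless. The bias on a block cannot be much larger than on a block twice as long. On blocks of length about $\log n$ it is small, because there are only $n^{o(1)}$ candidates.

*Step* B. We deduce that the first valley able to hold the walk up to time $n$ is much deeper than necessary and has a single bottom of bounded width.

*Step* C. We prove that the walk finds this bottom quickly and stays near it.

Section 2 collects preliminary estimates and proves Corollary 1.3. Section 3 states the result of Step A, Proposition 3.1, whose proof is given in Section 6. Steps B and C occupy Sections 4 and 5. Section 7 comments on the assumptions.

The positive constants $C$ and $c$ depend only on $M$, $\kappa$ and $m_0$, and may change from line to line. A subscript $\alpha$ or $r$ indicates an additional dependence.

**2. Preliminaries.**

2.1. *Hitting times.* Let $\tau(x):=\min\{n\ge0:X_n=x\}$ and $R(u,v):=\sum_{u\le j<v}e^{V(j)}$. We write $P^x_\omega$ for the law of the walk started at $x$. Note that $e^{-V(x)}\le\pi(x)\le Ce^{-V(x)}$. For $u<x<v$ and $\tau:=\tau(u)\wedge\tau(v)$,

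$$P^x_\omega\{\tau(u)<\tau(v)\}=R(x,v)/R(u,v),\tag{2.1}$$

$$E^x_\omega[\tau]\le\sum_{u<k<v}\pi(k)\min\{R(u,k),R(k,v)\},\tag{2.2}$$

$$P^x_\omega\{\tau\le n\}\le\frac n{\pi(x)}\Big(\frac1{R(u,x)}+\frac1{R(x,v)}\Big),\tag{2.3}$$

$$P^x_\omega\{X_t=k,\ t<\tau\}\le\frac{\pi(k)}{\pi(x)}P^k_\omega\{\tau(x)<\tau\}.\tag{2.4}$$

Formula (2.1) is classical; see [23], Section 2.1. It shows that an excursion from $k\in(u,v)$ reaches $u$ or $v$ with probability $\pi(k)^{-1}(R(u,k)^{-1}+R(k,v)^{-1})$, which gives (2.2) and (2.3). Inequality (2.4) follows by time reversal.

2.2. *One block.* Let $\Lambda_I(\theta):=\log E[e^{\theta S_I}\mid\mathcal F_I]$. Then $\Lambda_I'(\theta)$ and $\Lambda_I''(\theta)$ are the mean and variance of $S_I$ under $P_{I,\theta}$. Chernoff's inequality and (1.4) give, for $|I|\ge m_0$ and $0\le\lambda\le\theta\le1$,

$$P_{I,\lambda}\{S_I>\Lambda_I'(\theta)\}\le e^{\Lambda_I(\theta)-\Lambda_I(\lambda)-(\theta-\lambda)\Lambda_I'(\theta)}\le e^{-\kappa(\theta-\lambda)^2|I|/2}.\tag{2.5}$$

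LEMMA 2.1. *There is a constant $m_1$ with the following property. Let $m=|I|\ge m_1$, $0\le\theta\le\frac12$ and $0\le y\le\kappa m/4$. Let $\beta$ be $\mathcal F_I$-measurable, with values in $[-\infty,\infty]$. For every event $B$,*

$$P\{B,\ \beta-y\le S_I\le\Lambda_I'(\theta)\mid\mathcal F_I\}\le Ce^{\theta y+C\theta\sqrt m+Cy^2/m}\,P\{S_I>\beta\mid\mathcal F_I\}\sup_{0\le\lambda\le\theta}P_{I,\lambda}(B).$$

PROOF. We condition on $\mathcal F_I$ and drop the index $I$. We may assume that $\beta-y\le\Lambda'(\theta)$. Let $t:=\max\{\beta-y,\Lambda'(0)\}$, and write $t=\Lambda'(\lambda)$ with $\lambda\in[0,\theta]$. Then

$$P\{B,\ S\ge\beta-y\}\le e^{\Lambda(\lambda)-\lambda t}P_\lambda(B).$$

This is a change of measure when $t=\beta-y$, and is trivial when $\lambda=0$.

Let $w:=2\sqrt{m/\kappa}$. By (1.4), there is $\lambda'$ with $\Lambda'(\lambda')=t+y+w$ and $\lambda\le\lambda'\le\theta+(y+w)/(\kappa m)$. The last quantity is at most $1$ if $m_1$ is large. By Chebyshev's inequality, $P_{\lambda'}\{t+y<S<t+y+2w\}\ge\frac34$. Since $t+y\ge\beta$,

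$$P\{S>\beta\}\ge\tfrac34e^{\Lambda(\lambda')-\lambda'(t+y+2w)}\ge\tfrac34e^{\Lambda(\lambda)-\lambda t}e^{-\lambda'(y+2w)}.$$

The second inequality holds because $\lambda$ minimizes $s\mapsto\Lambda(s)-st$. Finally, $\lambda'(y+2w)\le\theta y+C\theta\sqrt m+Cy^2/m+C$. $\square$

Conditions (1.4) and (1.5) are symmetric, so these estimates also hold with $-S_I$ in place of $S_I$.

2.3. *Proof of Corollary* 1.3. By the ergodic theorem, $V(x)/x$ has the same limit as $x\to+\infty$ and as $x\to-\infty$. Recurrence forces this limit to vanish, which gives (1.2). If a series in (1.3) converged with positive probability, then $V$ would have a leftmost global maximizer or minimizer. By stationarity, that site would be uniformly distributed on $\mathbb Z$, which is impossible. It remains to check that the environment is noisy.

Suppose that the $\omega_x$ are independent given a $\sigma$-field $\mathcal G$, and that $\operatorname{Var}(S_I\mid\mathcal G)$ is at least a constant multiple of $|I|$ for all long intervals. Take $\mathcal F_I:=\mathcal G\vee\sigma(\omega_x,\,x\notin I)$. Under $P_{I,\theta}$ the summands remain independent, and each marginal is modified by a density between $e^{-2M}$ and $e^{2M}$. This gives (1.4). The Berry–Esseen theorem then gives (1.5) with $q(m)=O(m^{-1/2})$. This settles (a), with $\mathcal G=\sigma(u_x,\,x\in\mathbb Z)$, and (b), with $\mathcal G=\sigma(s_{2x},\,x\in\mathbb Z)$.

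For (c), let $K$ be a large integer and take $\mathcal F_I:=\sigma(s_x,\,x\notin I\cap K\mathbb Z)$. Under $P_{I,\theta}$, the spins in $I\cap K\mathbb Z$ form a finite Gibbs system, to which the reweighting only adds bounded one-site fields. Each spin takes each value with conditional probability bounded below, uniformly in $K$. The row sums of Dobrushin's interdependence matrix are at most a constant multiple $a_K$ of

$$\sum_{|y|\ge K}\ \sum_{A\ni0,y}\|\Phi_A\|_\infty,$$

and $a_K\to0$. When $a_K<1$, Dobrushin's comparison theorem ([12], Chapter 8) gives

$$\sum_{y\ne x}|\operatorname{Cov}(\log\rho_x,\log\rho_y)|\le\frac{Ca_K}{1-a_K}.$$

For large $K$ the diagonal terms therefore dominate, and (1.4) follows.

To get (1.5), fix $N$. Choose $N$ sites of $I\cap K\mathbb Z$ at mutual distances at least $|I|/(2N)$, and condition on all other spins. When $|I|$ is large, the terms $\Phi_A$ involving two chosen sites have total norm at most $1$. The law of the chosen spins then has density at most $e^2$ with respect to a product of uniformly nondegenerate laws. The Berry–Esseen theorem bounds the probability in (1.5) by $O(N^{-1/2})$, and $N$ is arbitrary. $\square$

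**3. Step A: a resampling principle.** A *nest of size $\ell$* consists of

- intervals $I_1\subset\cdots\subset I_\ell$ with $|I_m|=m$;
- the sums $S_m:=\pm S_{I_m}$, with the same sign for all $m$;
- thresholds $\beta_m\in[-\infty,\infty]$, where $\beta_m$ is $\mathcal F_{I_m}$-measurable.

For such a nest, let

$$\mathcal A(y):=\{S_m\ge\beta_m-y\text{ for all }m\le\ell\}.$$

The next proposition compares the probability of missing the thresholds by at most $y$ with the probabilities of exceeding them. The weights $w_m\ge0$ are deterministic and do not depend on the nest.

PROPOSITION 3.1. *Let the environment be noisy.*

(i) *For each $\alpha\in(0,\frac12]$ there is $\gamma\in(0,1]$ with the following property. If $1\le y\le\gamma\ell$, there are weights with $\sum_m mw_m\le C_\alpha e^{\alpha y}$ such that, for every nest of size $\ell$,*

$$P\{\mathcal A(y)\}\le\sum_{m\le\ell}w_mP\{S_m>\beta_m\}+e^{-\gamma\ell}.$$

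(ii) *There are a constant $C_0$ and a function $\varphi$ with the following property. If $y\ge1$ and $C_0y^2\le r\le\ell$, there are weights with $\sum_m(m/r)w_m\le\varphi(y,r)$ such that, for every nest of size $\ell$,*

$$P\{\mathcal A(y),\ S_r\le\beta_r+y\}\le\sum_{r\le m\le\ell}w_mP\{S_m>\beta_m\}+e^{-c\ell/r}.$$

*For each $y$, $\varphi(y,r)\to0$ as $r\to\infty$. If $q(m)=O(m^{-1/2})$, then $\varphi(8\log r,r)\le r^{-1/2+o(1)}$.*

We will attach a nest to each site $k$. The thresholds will be chosen so that $S_m>\beta_m$ can hold for only a few values of $k$ at once, and we will then sum over $k$. The proof of the proposition is in Section 6.

**4. Step B: the first deep valley.** Let $\Gamma$ be a level tending to infinity, and put $\ell:=\lfloor\Gamma/(8M)\rfloor$. For $j\ge0$, define

$$Z_j:=\sum_{i=0}^je^{-V(i)},\qquad Y_j:=e^{V(j)}Z_j,\qquad d:=\min\{j\ge0:Y_j\ge e^\Gamma\},$$

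and set $Z_j:=0$ for $j<0$. Up to constants, $Y_j$ is the mean time needed to step from $j$ to $j+1$ for the walk reflected at the origin. Let

$$\mu(k):=\frac{e^{-V(k)}}{Z_d}\quad(0\le k\le d),\qquad W:=\sum_{j=0}^dY_j,$$

and let $b$ be the smallest maximizer of $\mu$.

For large $\Gamma$ and $0\le i\le j\le i+2\ell$, we have

$$e^{V(j)-V(i)}Y_i\le Y_j\le e^{V(j)-V(i)}Y_i+e^{\Gamma/2},\tag{4.1}$$

since the remainder is at most $2\ell e^{2M\ell}$. The first inequality holds for all $0\le i\le j$. In particular, $Y_j<e^{3\Gamma/4}$ for $j\le2\ell$, so that $d>2\ell$.

LEMMA 4.1. *For every $\gamma>0$, $P\{d>e^{\gamma\Gamma}\}\to0$.*

PROOF. Fix a small $\varepsilon>0$. Let $m:=\lceil\Gamma/\varepsilon\rceil$ and $N:=\lfloor e^{\gamma\Gamma}/m\rfloor$, and cut $(0,Nm]$ into $N$ blocks of length $m$. Let $F$ be the event that no block $I$ has $S_I>\Gamma$. It contains $\{d>e^{\gamma\Gamma}\}$. Call a block *fair* if $-\varepsilon m\le S_I\le\Lambda_I'(\varepsilon)$.

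By (1.2), $V(Nm)\ge-\varepsilon Nm/2$ with probability tending to $1$. On $F$, this forces at least $N/4$ blocks to satisfy $S_I\ge-\varepsilon m$. By (2.5), the expected number of blocks with $S_I>\Lambda_I'(\varepsilon)$ is $o(N)$. So, outside an event of vanishing probability, $F$ implies that there are at least $N/8$ fair blocks.

Let $\beta_I:=\Gamma$ if no block other than $I$ has a sum exceeding $\Gamma$, and $\beta_I:=\infty$ otherwise. Lemma 2.1, with $\theta=\varepsilon$ and $y=2\varepsilon m$, gives for large $\Gamma$

$$P\{F,\ I\text{ is fair}\}\le e^{C\varepsilon\Gamma}P\{S_I>\beta_I\}.$$

The events on the right are disjoint. Hence $P\{F\}\le8e^{C\varepsilon\Gamma}/N+o(1)$, which tends to $0$ if $C\varepsilon<\gamma$. $\square$

Since $d$ increases with $\Gamma$, it follows that $d$ is almost surely finite.

4.1. *Counting sites near the top and near the bottom.* The following threshold will be used twice:

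$$\beta(k,m):=\inf_{j>k+m}\max\Big\{\Gamma-V(j)+V(k+m),\ \log\sum_{i=k+m+1}^je^{V(k+m)-V(i)}\Big\}.$$

It depends only on $(\omega_x,\,x>k+m)$. For $z>0$, consider the following condition on $j>k+m$:

$$ze^{V(j)}\ge e^\Gamma\quad\text{and}\quad\sum_{i=k+m+1}^je^{-V(i)}\le z.\tag{4.2}$$

If some $j$ satisfies (4.2), then $V(k+m)+\log z\ge\beta(k,m)$. Conversely, if $V(k+m)+\log z>\beta(k,m)$, then some $j$ satisfies (4.2) with strict inequalities.

Define

$$N_1(y):=\#\{0\le j\le d:Y_j\ge e^{\Gamma-y}\},\qquad N_2(y):=\#\{0\le k\le d:\mu(k)\ge e^{-y}\}.$$

LEMMA 4.2. *For each $\alpha\in(0,\frac12]$ there is $\gamma>0$ such that, for large $\Gamma$ and all $y\ge1$,*

$$E\big[(N_1(y)+N_2(y))\mathbf 1_{\{d\le e^{\gamma\Gamma}\}}\big]\le C_\alpha e^{\alpha y}.$$

PROOF. Let $\gamma_1$ be the constant of Proposition 3.1(i) for $\alpha/2$, and put $\gamma:=\alpha\gamma_1/(8M)$. If $y+1>\gamma_1\ell$, the bound $N_i\le d+1$ is enough. Otherwise $y\le\Gamma/8$, and we use the weights given by the proposition for $y+1$. Only sites in $[0,e^{\gamma\Gamma}]$ need to be considered, so the additive errors below contribute at most

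$$(e^{\gamma\Gamma}+1)\Big(1+\sum_mw_m\Big)e^{-\gamma_1\ell}\le C_\alpha.$$

*The bound on $N_1$.* For a site $j$, take $I_m=(j-m,j]$ and $S_m=V(j)-V(j-m)$. Let $\beta_m:=\Gamma-\log Y_{j-m}$ if $0\le j-m<d$, and $\beta_m:=\infty$ otherwise. If $j$ is counted in $N_1(y)$, then $j>2\ell$, and (4.1) shows that $\mathcal A(y+1)$ holds. On the other hand, $S_m>\beta_m$ implies $j-m<d\le j$, which is true for at most $m$ values of $j$. Summing over $j$ gives the bound $\sum_mmw_m+C_\alpha$.

*The bound on $N_2$.* We attach two nests to a site $k\ge0$. The right nest is

$$I_m=(k,k+m],\qquad S_m=V(k+m)-V(k),\qquad\beta_m=\beta(k,m).$$

The left nest is $I'_m=(k-m,k]$ and $S'_m=V(k-m)-V(k)$, with

$$\beta'_m:=\begin{cases}-\infty,&k-m<0,\\ \log Y_{k-m},&0\le k-m<d,\\ \infty,&k-m\ge d.\end{cases}$$

Suppose that $k$ is counted in $N_2(y)$, so that $Z_d\le e^{y-V(k)}$. Then the left event $\mathcal A'(y)$ holds. Moreover, $V(d)-V(k)\ge\Gamma-y$, so $d>k+\ell$. Thus (4.2) holds for every $m\le\ell$, with $j=d$ and $z=e^{y-V(k)}$. Hence the right event $\mathcal A(y)$ holds too.

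The event $\mathcal A'(y)$ depends only on $(\omega_x,\,x\le k)$. We apply the proposition to the right nest, with its thresholds replaced by $\infty$ outside $\mathcal A'(y)$. Next, $\{S_m>\beta_m\}$ depends only on $(\omega_x,\,x>k)$. For each $m$, we apply the proposition to the left nest, with its thresholds replaced by $\infty$ outside this event. Apart from the additive errors, the probability that $k$ is counted is at most

$$\sum_{m,m'}w_mw_{m'}P\{S_m>\beta_m,\ S'_{m'}>\beta'_{m'}\}.$$

We claim that the last event holds for at most $m+m'+1$ values of $k$. Suppose that it holds at $k$ and at $k'>k+m+m'$. The left condition at $k'$ says that $k'-m'<d$ and $Z_{k'-m'}<e^{-V(k')}$. In particular, $V(k')<V(k)$. The right condition at $k$ provides $j$ such that $V(j)>V(k)+\Gamma$ and $V>V(k)$ on $(k+m,j]$. The second property forces $j<k'$. The first forces $j\ge d>k'-m'$. Thus $V(j)-V(k')\le Mm'<\Gamma$, a contradiction.

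Summing over $k$ gives the bound $3(\sum_mmw_m)^2+C_\alpha\le C_\alpha e^{\alpha y}$. $\square$

Take $\alpha=\frac12$, sum over unit intervals of values of $y$, and use Lemma 4.1 and the bound $Y_d\le Ce^\Gamma$. We obtain

$$We^{-\Gamma}\text{ is tight as }\Gamma\to\infty,\tag{4.3}$$

$$\limsup_{\Gamma\to\infty}E\Big[\sum_{k:\,\mu(k)<e^{-y}}\mu(k)\Big]\le Ce^{-y/2},\qquad\limsup_{\Gamma\to\infty}P\{\mu(b)<e^{-y}\}\le Ce^{-y/2}.\tag{4.4}$$

The second estimate in (4.4) follows from the first, because the sum equals $1$ when $\mu(b)<e^{-y}$.

4.2. *Absence of ties.* In the next two lemmas, $y\ge1$ and the integer $r\ge C_0y^2$ are fixed. We apply Proposition 3.1(ii) to nests indexed by the *grid points* $k\in\{0,r,2r,\ldots\}$. By Lemma 4.1, only grid points $k\le e^{\gamma\Gamma}$ matter, where $\gamma$ is as small as we wish. The additive errors therefore sum to $o(1)$, and we omit them.

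LEMMA 4.3. *We have*

$$\limsup_{\Gamma\to\infty}P\Big\{\max_{d\le j\le d+r}Y_j\le e^{\Gamma+y}\Big\}\le3\varphi(y,r).$$

PROOF. For a grid point $k$, let $h:=\max_{k<j\le k+r}[V(j)-V(k)]$. Take $I_m=(k-m,k]$ and $S_m=V(k)-V(k-m)$. Let $\beta_m:=\Gamma-h-\log Y_{k-m}$ if $0\le k-m<d$, and $\beta_m:=\infty$ otherwise.

Suppose that the event of the lemma holds, and let $k$ be the grid point with $d\in(k,k+r]$. Then $k\ge\ell$. The upper bound in (4.1), applied to $Y_d\ge e^\Gamma$, gives $S_m\ge\beta_m-1$ for all $m\le\ell$. Also $Y_j\le e^{\Gamma+y}$ for all $j\in(k,k+r]$, so the lower bound in (4.1) gives $S_r\le\beta_r+y$.

On the other hand, $S_m>\beta_m$ implies $k-m<d\le k+r$. For $m\ge r$, this holds for at most $3m/r$ grid points. It remains to sum over $k$. $\square$

Let $D(y,r)$ be the event that two sites of $[0,d]$, more than $2r$ apart, both have $\mu$-weight at least $e^{-y}$.

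LEMMA 4.4. *For every $\alpha\in(0,\frac12]$,*

$$\limsup_{\Gamma\to\infty}P\{D(y,r)\}\le\varphi(y,r)\min\{Ce^y,\ C_\alpha(re^y)^\alpha\}.$$

PROOF. For a grid point $k$, let

$$G_k:=\{k<d,\ Z_k-Z_{k-r}\ge e^{-y}Z_k\}.$$

This event depends only on $(\omega_x,\,x\le k)$. Take $I_m=(k,k+m]$ and $S_m=V(k+m)-V(k)$. Let $\beta_m:=\beta(k,m)-\log Y_k$ on $G_k$, and $\beta_m:=\infty$ otherwise. On $G_k$, we have $S_m-\beta_m=V(k+m)+\log Z_k-\beta(k,m)$.

Suppose that $i<i'$ are two sites as in $D(y,r)$, and let $k$ be the grid point with $i\in(k-r,k]$. Then $i'>k+r$, the event $G_k$ holds, and $Z_d\le e^yZ_k$. Since $V(d)-V(i)\ge\Gamma-y$, we have $d>k+\ell$ for large $\Gamma$. Using (4.2) with $j=d$ and $z=e^yZ_k$, we see that $\mathcal A(y)$ holds.

We also have $S_r\le\beta_r+y$. Indeed, otherwise some $j$ satisfies (4.2) strictly, with $m=r$ and $z=e^{-y}Z_k$. Then $Y_j>e^\Gamma$, so $j\ge d\ge i'$. This gives $e^{-V(i')}<e^{-y}Z_k$, contradicting $\mu(i')\ge e^{-y}$.

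It remains to count the grid points with $S_m>\beta_m$. Let $k_0$ be the smallest one. By (4.2) with $z=Z_{k_0}$, there is $j\ge d$ with $Z_j\le Z_{k_0+m}+Z_{k_0}$. Hence $Z_d\le2Z_{k_0+m}$. If $k\ge k_0+m$ is another such grid point, then $G_k$ shows that $\mu((k-r,k])\ge e^{-y}/2$. The total number of these grid points is therefore at most

$$\frac mr+1+\min\{2e^y,\ N_2(y+\log(2r))\}.$$

We conclude by Proposition 3.1(ii) and Lemmas 4.1 and 4.2. $\square$

Define

$$T_r:=\sum_{0\le k\le d,\ |k-b|>r}\frac{\mu(k)}{\mu(b)},\qquad\Delta^+(r):=\limsup_{\Gamma\to\infty}E[1\wedge T_r].$$

Outside $D(y,r)\cup\{\mu(b)<e^{-y/4}\}$, every site that contributes to $T_{2r}$ has weight less than $e^{-y}$. By (4.4), for $y\ge4$,

$$\Delta^+(2r)\le\limsup_{\Gamma\to\infty}P\{D(y,r)\}+Ce^{-y/8}.$$

Apply Lemma 4.4, first with $y$ fixed and large, and then with $y=8\log r$ and $\alpha$ small. This yields

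$$\Delta^+(r)\to0,\qquad\text{and}\qquad\Delta^+(r)\le r^{-1/2+o(1)}\ \text{ if }q(m)=O(m^{-1/2}).\tag{4.5}$$

4.3. *Choosing a side.* Our assumptions are unchanged when $V(j)$ is replaced by $V(-j)$. We mark the objects defined above with a superscript $+$, and their analogues for $j\mapsto V(-j)$ with a superscript $-$. Let

$$R^\pm:=\sum_{j=0}^{d^\pm}e^{V(\pm j)},\qquad\varrho:=\min\{R^+/R^-,\ R^-/R^+\}.$$

LEMMA 4.5. *As $\Gamma\to\infty$, $\varrho\to0$ in probability.*

PROOF. The sums $R^\pm$ increase to limits $R^\pm_\infty$, at least one of which is infinite by (1.3). If only one is infinite, then $\varrho\to0$. By (1.3) and symmetry, it remains to work on the event $\{R^+_\infty=\infty,\ Z^+_\infty=\infty\}$. We drop the superscript $+$. Fix $r$ and put

$$\tilde d:=\min\Big\{j\ge r:\sum_{i=r}^je^{V(j)-V(i)}\ge\tfrac12e^\Gamma\Big\},\qquad\tilde R:=\sum_{j=r}^{\tilde d}e^{V(j)}.$$

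On our event, for large $\Gamma$, we have $Z_{r-1}\le Z_d/2$, and hence $\tilde d\le d$. We also have $\sum_{0\le j<r}e^{V(j)}\le\tilde R$. For $\tilde d<j\le d$,

$$e^{V(j)}\le\frac{Y_j}{Z_{\tilde d}}=\frac{Y_je^{V(\tilde d)}}{Y_{\tilde d}}\le2e^{-\Gamma}Y_j\tilde R.$$

Consequently, $\tilde R\le R^+\le(2+2We^{-\Gamma})\tilde R$.

Now $\log\tilde R-S_{(0,r]}$ and $R^-$ are $\mathcal F_{(0,r]}$-measurable. If $We^{-\Gamma}\le K$ and $\varrho\ge1/K$, then $S_{(0,r]}$ lies in an $\mathcal F_{(0,r]}$-measurable interval whose length depends only on $K$. By (1.5), this has probability at most a constant, depending on $K$, times $q(r)$. Let $\Gamma\to\infty$, then $r\to\infty$, and then $K\to\infty$, using (4.3). $\square$

**5. Step C: the walk in the valley.** Let $\Delta:=\Delta^++\Delta^-$.

PROPOSITION 5.1. *For every $\eta\in(0,\frac12]$ and $r\ge1$,*

$$\limsup_{n\to\infty}E\Big[\max_{\eta n\le t\le n}P_\omega\{|X_t-b_n|>2r\}\Big]\le C\Delta(r).$$

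PROOF. The left-hand side increases as $\eta$ decreases, so it suffices to prove the bound $C\Delta(r)+C\eta$.

By (4.3) and (4.4), there is $K\ge1$ such that, for large $\Gamma$, with probability at least $1-\eta$,

$$W^\pm\le Ke^\Gamma,\qquad\mu^\pm(b^\pm)\ge1/K.$$

Set $\Gamma:=\log(\eta^2n/K)$ and $y:=\log(K^2/\eta^3)$. By Lemma 4.3, there is $r_0$ such that, for large $n$, with probability at least $1-\eta$, each side has an index $d'\in[d^\pm,d^\pm+r_0]$ with $Y^\pm_{d'}\ge e^{\Gamma+y}$. We work on these two events and on $\{\varrho\le\frac12\}$. The symbol $o(1)$ denotes a quantity that tends to $0$ in probability.

Suppose that $R^+\le R^-$. The other case is the mirror image, up to a shift of the endpoints by one site. Write $b=b^+$, $d=d^+$ and $a=-d^-$. Then $R(a,0)=R^--1\ge R^-/2$.

*Reaching the bottom.* By (2.1), $P_\omega\{\tau(a)<\tau(b)\}\le2\varrho$. By (2.2),

$$E_\omega[\tau(a)\wedge\tau(b)]\le\sum_{a<k<0}\pi(k)R(a,k)+\sum_{0\le k<b}\pi(k)R(k,b)\le C(W^-+W^+)\le C\eta^2n.$$

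Hence $P_\omega\{\tau(b)>\eta n\}\le C\eta+o(1)$.

*Staying in the valley.* We have $\pi(b)\ge Z_d/K$ and $R^+\ge e^{V(d)}\ge e^\Gamma/Z_d$. Therefore

$$\pi(b)R(a,b)\ge\frac{e^\Gamma}{2K\varrho}.\tag{5.1}$$

Since $e^{-V(d)}\le e^{-\Gamma}Z_d$,

$$Z_{d'}-Z_d\le r_0e^{Mr_0-\Gamma}Z_d=o(1)Z_d.\tag{5.2}$$

Thus, for large $n$, $\pi(b)R(b,d'+1)\ge\pi(b)e^{V(d')}\ge e^{\Gamma+y}/(2K)$. Let $\tau:=\tau(a)\wedge\tau(d'+1)$. By (2.3),

$$P^b_\omega\{\tau\le n\}\le2Kne^{-\Gamma}(\varrho+e^{-y})\le2\eta+o(1).$$

*Staying near the bottom.* By (2.4), (2.1) and (5.1), for every $t$,

$$P^b_\omega\{X_t<0,\ t<\tau\}\le\sum_{a<k<0}\frac{\pi(k)R(a,k)}{\pi(b)R(a,b)}\le CK^2\varrho=o(1).$$

By (2.4) and (5.2),

$$P^b_\omega\{X_t\ge0,\ |X_t-b|>r,\ t<\tau\}\le CT^+_r+o(1).$$

The strong Markov property at $\tau(b)$ now gives

$$\zeta:=\max_{\eta n\le t\le n}P_\omega\{|X_t-b|>r\}\le C(1\wedge T_r^+)+C\eta+o(1).$$

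If $\zeta<\frac12$, the median $b_n$ is within distance $r$ of $b$. So the maximum in the proposition is always at most $3\zeta$. Taking expectations completes the proof. $\square$

PROOF OF THEOREM 1.2. Part (i) follows from Proposition 5.1 and (4.5). These also give

$$\lim_{r\to\infty}\limsup_{n\to\infty}\frac1n\,\mathbb E\sum_{|x-b_n|>r}\xi(n,x)=0.\tag{5.3}$$

For (ii), it remains to show that both measures are almost proportional to $\pi$ in the window $[b_n-r,b_n+r]$, on the appropriate parity class for the law of $X_n$. Within this window, $\pi$ varies by a factor of at most $C_r$.

Up to time $n$, the numbers of jumps from $x$ to $x+1$ and from $x+1$ to $x$ differ by at most $1$. Each differs from its compensator by a martingale with bounded increments. Hence

$$E_\omega\big|\omega_x\xi(n,x)-(1-\omega_{x+1})\xi(n,x+1)\big|\le C\sqrt n.$$

Since $\omega_x\pi(x)=(1-\omega_{x+1})\pi(x+1)$, the restriction of $\xi(n,\cdot)/n$ to the window is within $C_r/\sqrt n$, in mean $\ell^1$ distance, of a multiple of $\nu_{n,r}$. Together with (5.3), this treats the local times.

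For the law of $X_n$, fix $z$ in the window and let $f_t(x):=P^z_\omega\{X_t=x\}/\pi(x)$. The transition operator $Q$ is a self-adjoint contraction of $\ell^2(\pi)$, and $f_t=Q^tf_0$. By the spectral theorem,

$$\delta^2\sum_x\pi(x)\big(f_t(x+2)-f_t(x)\big)^2\le\langle f_t,(1-Q^2)f_t\rangle_\pi\le\frac1{(t+1)\pi(z)}.$$

Thus $\pi(x)|f_t(x+2)-f_t(x)|\le C_r/\sqrt t$ for $x$ in the window. Apply this with $z=X_{\lfloor n/2\rfloor}$ and $t=\lceil n/2\rceil$, and use Proposition 5.1 at times $\lfloor n/2\rfloor$ and $n$. This proves (ii).

For (iii), fix $\eta>0$. By (5.3), there is $r_1$ such that, for large $n$, with probability at least $1-\eta$, the walk spends time at least $n/2$ within distance $r_1$ of $b_n$. On this event, $\max_x\xi(n,x)\ge n/(4r_1+2)$. Next choose $r$ so that, with probability at least $1-\eta$, the time spent farther than $r$ from $b_n$ is less than $n/(4r_1+2)$. On both events, $\mathbb V(n)\subset[b_n-r,b_n+r]$. This proves the two tightness statements. By Fatou's lemma, the first event occurs for infinitely many $n$ with probability at least $1-\eta$, which gives the last assertion. $\square$

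**6. Proof of Proposition 3.1.** Fix a nest of size $\ell$, an integer $r\in[m_1,\ell]$, and parameters $\varepsilon>0$ and $L\ge1$. Put

$$m(i):=2^ir,\qquad\theta_i:=\varepsilon+\frac{L\,2^{-i/4}}{\sqrt r},\qquad0\le i\le N,$$

where $N$ is the largest integer with $m(N)\le\ell$. We assume that

$$\theta_0\le\tfrac12,\qquad y\le\frac{\kappa r}4,\qquad\theta_0\sqrt r\le c_1L^2,\tag{6.1}$$

where $c_1$ is a small constant chosen below. Let $\Lambda_i$ and $P_{i,\lambda}$ be the conditional log-Laplace transform and the reweighted laws associated with $S_{m(i)}$. The event

$$U_i:=\{S_{m(i)}\le\Lambda_i'(\theta_i)\}$$

says that the bias at scale $m(i)$ is at most $\theta_i$. We split the probability space according to the first $i$ for which $U_i$ occurs.

6.1. *The three contributions.* By (2.5), the probability that no $U_i$ occurs is at most

$$P\{U_N^c\}\le e^{-\kappa\varepsilon^2\ell/4}.\tag{6.2}$$

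Let $i\ge1$ and $0\le\lambda\le\theta_i$. The difference $S_{m(i)}-S_{m(i-1)}$ is $\mathcal F_{I_{m(i-1)}}$-measurable. So, under $P_{i,\lambda}$, the conditional law given this $\sigma$-field is $P_{i-1,\lambda}$. By (2.5),

$$P_{i,\lambda}(U_{i-1}^c)\le\exp\Big(-\frac\kappa2(\theta_{i-1}-\theta_i)^2m(i-1)\Big)=\exp(-c_2L^22^{i/2}),$$

where $c_2>0$ depends only on $\kappa$. Apply Lemma 2.1 on $I_{m(i)}$, with $\theta=\theta_i$ and $B=U_{i-1}^c$. By (6.1), $\theta_i\sqrt{m(i)}\le c_1L^22^{i/2}$. If $c_1$ is small enough, we obtain

$$P\{\mathcal A(y)\cap U_i\cap U_{i-1}^c\}\le w_{m(i)}P\{S_{m(i)}>\beta_{m(i)}\},$$

where

$$w_{m(i)}:=C\exp\Big(\theta_0y+\frac{Cy^2}r-\frac{c_2}2L^22^{i/2}\Big),\qquad i\ge1.\tag{6.3}$$

For $i=0$, Lemma 2.1 with $B$ the whole space gives $P\{\mathcal A(y)\cap U_0\}\le w_rP\{S_r>\beta_r\}$, where

$$w_r:=C\exp\Big(\theta_0y+\frac{Cy^2}r+C\theta_0\sqrt r\Big).\tag{6.4}$$

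If we also require $S_r\le\beta_r+y$, we may take $B=\{|S_r-\beta_r|\le y\}$. By (1.5), the weight $w_r$ is then multiplied by $(2y+1)q(r)$. All other weights are set to $0$.

6.2. *Proof of* (i). Take $\varepsilon:=\alpha/8$, $r:=\lceil Ky\rceil$ and $L:=r^{1/3}$, where $K$ is a large constant depending on $\alpha$. Then $r\ge m_1$, condition (6.1) holds, $\theta_0\le\alpha/4$, and $Cy^2/r\le\alpha y/4$. By (6.3) and (6.4),

$$\sum_mmw_m\le Cre^{\alpha y/2+C\sqrt r}\le C_\alpha e^{\alpha y}.$$

If $\gamma$ is small, then $y\le\gamma\ell$ implies $r\le\ell$, and the error (6.2) is at most $e^{-\gamma\ell}$.

6.3. *Proof of* (ii). Let $L_0$ be a large constant and $C_0:=L_0^4$. Take $\varepsilon:=r^{-1/2}$ and any $L$ with $L_0\le L\le\sqrt r/(L_0y)$. Then $\theta_0=(L+1)/\sqrt r$. Hence $r\ge m_1$, condition (6.1) holds, and $\theta_0y$ and $y^2/r$ are at most $1$. The error (6.2) is $e^{-\kappa\ell/(4r)}$, and

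$$\sum_m\frac mrw_m\le C\big(y\,q(r)e^{CL}+e^{-cL^2}\big).$$

Let $\varphi(y,r)$ be the minimum of the right-hand side over the admissible values of $L$. Letting $r\to\infty$ and then $L\to\infty$ shows that $\varphi(y,r)\to0$ for fixed $y$. If $q(r)=O(r^{-1/2})$ and $y=8\log r$, the choice $L=(\log r)^{2/3}$ gives $\varphi(y,r)\le r^{-1/2+o(1)}$. $\square$

**7. A remark.** Noise cannot be replaced by mixing. If $\log\rho_x=\zeta_x-\zeta_{x-1}$ with $(\zeta_x)$ bounded and i.i.d., the environment is $1$-dependent, but $V$ is bounded and the walk is diffusive. Condition (1.2) cannot simply be dropped either, since a sub-ballistic walk in an i.i.d. environment with a drift spreads over several valleys [10].

We used (1.2) only in Lemma 4.1. Theorem 1.2 therefore holds for every noisy environment satisfying (1.1) and (1.3) in which, with probability tending to $1$, each half-line contains a rise of height $\Gamma$ within distance $e^{o(\Gamma)}$ of the origin.

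We leave two questions open. The first is how slowly the conditional variance in (1.4) may grow before strong localization is lost. The second is almost sure in nature, and so beyond the estimates above: for which recurrent, stationary, noisy environments does the phenomenon of Shi and Zindy [20] occur?

## REFERENCES

[1] Alili, S. (1999). Asymptotic behaviour for random walks in random environments. *J. Appl. Probab.* **36** 334–349.

[2] Andreoletti, P. (2006). On the concentration of Sinai's walk. *Stochastic Process. Appl.* **116** 1377–1408.

[3] Bolthausen, E. and Goldsheid, I. (2008). Lingering random walks in random environment on a strip. *Comm. Math. Phys.* **278** 253–288.

[4] Brémont, J. (2004). Behavior of random walks on $\mathbb Z$ in Gibbsian medium. *C. R. Math. Acad. Sci. Paris* **338** 895–898.

[5] Chatterjee, S. (2019). A general method for lower bounds on fluctuations of random variables. *Ann. Probab.* **47** 2140–2171.

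[6] Comets, F., Loukianov, O. and Loukianova, D. (2022). Limit of the environment viewed from Sinaï's walk. arXiv:2209.00101.

[7] Dembo, A., Gantert, N., Peres, Y. and Shi, Z. (2007). Valleys and the maximum local time for random walk in random environment. *Probab. Theory Related Fields* **137** 443–473.

[8] Devulder, A. (2023). Annealed local limit theorem for Sinai's random walk in random environment. arXiv:2309.13020.

[9] Dolgopyat, D., Fayad, B. and Saprykina, M. (2021). Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment. *Electron. J. Probab.* **26**.

[10] Enriquez, N., Sabot, C. and Zindy, O. (2009). Aging and quenched localization for one-dimensional random walks in random environment in the sub-ballistic regime. *Bull. Soc. Math. France* **137** 423–452.

[11] Gantert, N., Peres, Y. and Shi, Z. (2010). The infinite valley for a recurrent random walk in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* **46** 525–536.

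[12] Georgii, H.-O. (2011). *Gibbs Measures and Phase Transitions*, 2nd ed. de Gruyter, Berlin.

[13] Golosov, A. O. (1984). Localization of random walks in one-dimensional random environments. *Comm. Math. Phys.* **92** 491–506.

[14] Gorodetski, A. and Kleptsyn, V. (2025). Non-stationary Anderson localization. *Commun. Amer. Math. Soc.* **5**.

[15] Kawazu, K., Tamura, Y. and Tanaka, H. (1992). Localization of diffusion processes in one-dimensional random environment. *J. Math. Soc. Japan* **44** 515–550.

[16] Menshikov, M. V. and Wade, A. R. (2008). Logarithmic speeds for one-dimensional perturbed random walks in random environments. *Stochastic Process. Appl.* **118** 389–416.

[17] Monthus, C. and Le Doussal, P. (2002). Localization of thermal packets and metastable states in the Sinai model. *Phys. Rev. E* **65** 066129.

[18] Révész, P. (1988). In random environment the local time can be very big. *Astérisque* **157–158** 321–339.

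[19] Shi, Z. (1998). A local time curiosity in random environment. *Stochastic Process. Appl.* **76** 231–250.

[20] Shi, Z. and Zindy, O. (2007). A weakness in strong localization for Sinai's walk. *Ann. Probab.* **35** 1118–1140.

[21] Sinai, Ya. G. (1982). The limiting behavior of a one-dimensional random walk in a random medium. *Theory Probab. Appl.* **27** 256–268.

[22] Wegner, F. (1981). Bounds on the density of states in disordered systems. *Z. Phys. B* **44** 9–15.

[23] Zeitouni, O. (2004). Random walks in random environment. *Lecture Notes in Math.* **1837** 189–312. Springer, Berlin.
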